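# A short proof of the tight Erdős–Pósa bound for wheels and all planar minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aboulker, Fiorini, Huynh, Joret, Raymond and Sau proved that a graph without $k$ disjoint $W_t$-minors can be made $W_t$-minor-free by deleting $O_t(k\log k)$ vertices. We give a short proof by an exchange argument. Its only external ingredient is that $W_t$-minor-free graphs have bounded treewidth. The proof works unchanged for every connected planar graph $H$, and gives a constant polynomial in $|V(H)|$.

## 1. Introduction

Graphs are finite and simple, and logarithms are binary. Let $H$ be a connected graph. An *$H$-model* in $G$ is a connected subgraph of $G$ that has $H$ as a minor. A graph with no $H$-model is *$H$-free*. A set $X\subseteq V(G)$ is a *transversal* if $G-X$ is $H$-free.

**Theorem 1.** *Let $H$ be a connected graph with at least one edge. Let $h\ge |V(H)|$ be an integer such that every $H$-free graph has treewidth less than $h$. There is a constant $c=O(h^{20}\log h)$ such that, for every integer $k\ge1$, every graph has $k$ vertex-disjoint $H$-models or a transversal of size at most $ck\log k$.*

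Such an $h$ exists for every planar $H$, by the Grid Theorem of Robertson and Seymour [14]. For the wheel $W_t$ one can take $h=36t$, because treewidth at least $36t-2$ forces a $W_t$-minor [13]. Theorem 1 therefore contains the main theorem of [1], for every $t\ge3$.

### Previous results

Erdős and Pósa [6] proved the case $H=K_3$ and showed that the order $k\log k$ is optimal. For planar $H$, Robertson and Seymour [14] proved that some bound depending only on $k$ and $H$ exists. Chekuri and Chuzhoy [3, 4] obtained $\mathrm{poly}(|V(H)|)\cdot k\,\mathrm{polylog}\,k$. The tight bound $O_H(k\log k)$ was proved for wheels by Aboulker et al. [1], and then for all planar graphs by Cames van Batenburg, Huynh, Joret and Raymond [2].

These are the only two proofs for wheels that I know of. Besides bounded treewidth, both rely on three imported theorems:

1. a polynomial bound on the size of minor-minimal graphs with a given transversal number, which comes from kernelization and is non-constructive [9];
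2. a protrusion replacement theorem preserving both the packing number and the transversal number [8];
3. the existence of logarithmic-size clique minors in dense graphs [7].

Both then analyse a minimal counterexample. The analysis in [1] uses packings of cycles and paths, and the one in [2] uses packings of grid-like objects called orchards.

### What is new

The proof below uses neither the first nor the second of these theorems, and it needs no packing of auxiliary structures. The version of the third that we use is proved here, as Lemma 2. The main argument, in Section 3, consists of one extremal choice, a counting argument and one exchange.

The constant is also explicit. Combined with the polynomial Grid Theorem, it is polynomial in $|V(H)|$, which answers a question in [2]. The constant obtained there was not known to be computable.

### Ideas taken from elsewhere

Removing one logarithmically small model at a time is the strategy of [1, 2]. The set $S$ in Section 3 is a simple form of protrusion decomposition [9, 11]. Step 3 uses the standard contraction argument for counting neighbourhoods in sparse graphs [10, 11]. A split by degree is combined with such counting in [5], for a different problem. Merging parts and cutting them again is in the spirit of Levi and Ron [12]. Lemma 2 modifies the ball-growing proof in [7] so that the constants become polynomial, and Lemma 4 is folklore.

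### Notation

Fix $H$ and $h$ as in Theorem 1, and put $d=25h^2$. Let $\nu(G)$ be the maximum number of vertex-disjoint $H$-models in $G$, and let $\tau(G)$ be the minimum size of a transversal. If $F$ is a minor of $G$, then $\tau(F)\le\tau(G)$: take the vertices of $F$ whose branch sets meet a minimum transversal of $G$.

For a vertex set $A$, let $N(A)$ be the set of vertices outside $A$ with a neighbour in $A$, and let $N[A]=A\cup N(A)$.

A graph is *$a$-degenerate* if every nonempty subgraph has a vertex of degree at most $a$. Equivalently, its vertices can be ordered so that each has at most $a$ later neighbours. Such a graph on $n$ vertices has at most $an$ edges. Graphs of treewidth less than $h$ are $h$-degenerate.

## 2. Three lemmas

**Lemma 2.** *Let $p\ge1$ be an integer. Every graph $F$ with $n\ge1$ vertices and at least $6p^2n$ edges has a $K_p$-model with at most $3p^3\log n$ edges.*

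*Proof.* We use induction on $p$, the case $p=1$ being trivial. Let $p\ge2$, $\rho=6p^2$ and $\varepsilon=1/(3p)$. Pass to a minimal nonempty induced subgraph with at least $\rho$ times as many edges as vertices. We may then assume that every vertex set $D$ is incident with at least $\rho|D|$ edges.

We grow a connected set $I$. Start with $I=\{v_0\}$ for any vertex $v_0$, and let $D_0=N[I]$. In round $j=1,2,\dots$, inspect the vertices $v\in D_{j-1}$ one at a time. Add $v$ to $I$ if more than $\varepsilon\deg v$ of its neighbours lie outside the current set $N[I]$. Let $D_j$ be $N[I]$ at the end of the round.

Stop after the first round $j$ with $|D_j|\le(1+\varepsilon)|D_{j-1}|$. Then $n\ge(1+\varepsilon)^{j-1}\ge2^{\varepsilon(j-1)}$, so $j\le1+3p\log n$. Every vertex of $I$ is within distance $j$ of $v_0$ in $F[I]$.

Each $v\in D_{j-1}$ has at most $\varepsilon\deg v$ neighbours outside $D_j$. So at most a $2\varepsilon$ fraction of the edges incident with $D_{j-1}$ leave $D_j$. Also, each $v\in I$ enlarged $N[I]$ by more than $\varepsilon\deg v$, so at most $|D_j|/\varepsilon$ edges are incident with $I$. Hence the number of edges of $F[D_j\setminus I]$ is at least
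$$
(1-2\varepsilon)\rho|D_{j-1}|-\frac{|D_j|}{\varepsilon}
\;\ge\;\Big((1-3\varepsilon)\rho-\frac1\varepsilon\Big)|D_j|
\;=\;(6p^2-9p)|D_j|
\;\ge\;6(p-1)^2|D_j|.
$$

By induction, $F[D_j\setminus I]$ has a $K_{p-1}$-model with at most $3(p-1)^3\log n$ edges. Every vertex of this model has a neighbour in $I$. Join each of its $p-1$ branch sets to $v_0$ by a path through $I$ of length at most $j+1$. The vertices of these paths that lie in $I$ form the last branch set. We added at most $(p-1)(2+3p\log n)\le3p^2\log n$ edges, so the total is at most $3p^3\log n$. ∎

The next observation replaces the number of vertices by $\tau$. It is the reason no kernelization theorem is needed.

**Lemma 3.** *Every graph $F$ of minimum degree greater than $d$ has an $H$-model with at most $3h^3\log(2\tau(F))$ edges.*

*Proof.* Let $X$ be a minimum transversal of $F$. It is nonempty because $F$ is not $h$-degenerate. Every $K_h$-model is an $H$-model, so if $|V(F)|\le2|X|$, we apply Lemma 2 to $F$ with $p=h$.

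Otherwise, order $F-X$ so that each vertex has at most $h$ later neighbours, and let $Y$ consist of the first $|X|$ vertices. Each vertex of $Y$ has at least $d-h\ge24h^2$ neighbours in $X\cup Y$. So $F[X\cup Y]$ has $2|X|$ vertices and at least $12h^2|X|$ edges, and Lemma 2 applies to it. ∎

**Lemma 4.** *Let $J$ have treewidth less than $h$, let $Y\subseteq V(J)$, and let $s>0$. There is a set $U\subseteq V(J)$ with $|U|\le h|Y|/s$ such that every component of $J-U$ contains at most $s$ vertices of $Y$.*

*Proof.* We use induction on $|Y|$. If $|Y|\le s$, take $U=\varnothing$. Otherwise, root a tree decomposition of $J$ with bags of size at most $h$. Let $V_x$ be the union of the bags at a node $x$ and its descendants. Choose a lowest $x$ with $|V_x\cap Y|>s$.

After the bag at $x$ is deleted, every component that meets $V_x$ lies in $V_y$ for some child $y$ of $x$. It therefore contains at most $s$ vertices of $Y$. Let $U$ be this bag together with the set given by induction for $J-V_x$ and $Y\setminus V_x$. Then $|U|\le h+h(|Y|-s)/s=h|Y|/s$. ∎

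## 3. The exchange argument

Define
$$
q=2(d+2)h+1,\qquad b=6d(d+1)q,\qquad r=qb^2,\qquad C=dhr.
$$
Then $C=O(h^{20})$.

**Proposition 5.** *If $\nu(G)\ge1$, then there is a set $Z\subseteq V(G)$ with $|Z|\le C\log(2\tau(G))$ and $\nu(G-Z)<\nu(G)$.*

The idea is to cut $G$, with as few vertices as possible, into $H$-free pieces that each have at most $r$ neighbours. If the proposition fails, we find $q$ cutting vertices whose return creates an $H$-free region with at most $(d+2)r$ neighbours. Lemma 4 cuts this region up again with fewer than $q$ vertices.

*Proof.* Put $L=C\log(2\tau(G))$, so that $L\ge C$. Suppose that $\nu(G-Z)=\nu(G)$ whenever $|Z|\le L$.

Choose a smallest set $S\subseteq V(G)$ such that

> $(\ast)$ every component of $G-S$ is $H$-free and has at most $r$ neighbours in $S$.

Such a set exists, since $V(G)$ satisfies $(\ast)$. As $\nu(G-S)=0$, we have $|S|>L\ge3q$.

Call the components of $G-S$ *pieces*. Let $G'$ be obtained from $G$ by contracting each piece to a single vertex, which we also call a piece.

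**Step 1.** *If $Z\subseteq S$ and $|Z|\le L$, then $Z$, together with the pieces whose neighbours all lie in $Z$, induces an $H$-free subgraph of $G$.*

These pieces are $H$-free components of $G-Z$. Models are connected, so a family of $\nu(G)$ disjoint models in $G-Z$ avoids all of these pieces. A model in the stated subgraph would extend the family, which is impossible.

**Step 2.** *Let $F$ be a graph that becomes a subgraph of $G'$ when each edge is subdivided at most once. Then $F$ is $d$-degenerate.*

Otherwise $F$ has a subgraph of minimum degree greater than $d$. This subgraph is a minor of $G$, so by Lemma 3 it has an $H$-model with $m\le3h^3\log(2\tau(G))$ edges. Subdividing gives an $H$-model $M$ in $G'$ with at most $2m+1\le3m$ vertices.

Let $Z$ consist of $V(M)\cap S$ and all neighbours of the pieces in $M$. Then $|Z|\le3mr\le L$. Uncontracting the pieces in $M$ gives an $H$-model that contradicts Step 1.

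**Step 3.** *There is a set $T\subseteq S$ of size $q$ such that the union $A\subseteq V(G)$ of $T$ and all pieces adjacent to $T$ satisfies $|N_G(A)|\le(d+2)r$.*

We first discard redundant pieces. Let $\mathcal P$ be a minimal set of pieces such that any two distinct vertices of $S$ adjacent to a common piece are adjacent to a common piece in $\mathcal P$. By minimality, each piece in $\mathcal P$ has a pair of neighbours that no other piece in $\mathcal P$ has. Choose one such pair for each piece. These pairs are the edges of a graph on $S$ to which Step 2 applies, so $|\mathcal P|\le d|S|$.

By Step 2 again, the graph $G_0=G'[S\cup\mathcal P]$ has at most $d(d+1)|S|$ edges. Let $B$ be the set of vertices of degree greater than $b$ in $G_0$. Then
$$
|B|\le\frac{2d(d+1)|S|}{b}=\frac{|S|}{3q}.
$$

Build a graph $F$ on $B$, starting with no edges. Consider the vertices $v\in S\setminus B$ in turn. If $v$ has two $G_0$-neighbours in $B$ that are not yet adjacent in $F$, join one such pair and call $v$ *used*. Each edge of $F$ corresponds to a path of length two through its own used vertex. So $F$ is $d$-degenerate by Step 2, and at most $d|B|$ vertices are used. Since $d+1\le q$ and $|S|\ge3q$, the number of unused vertices in $S\setminus B$ is at least
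$$
|S|-(d+1)|B|\;\ge\;\tfrac23|S|\;\ge\;q(|B|+1).
$$

The neighbours in $B$ of an unused vertex form a clique of $F$. Order $B$ so that every vertex has at most $d$ later neighbours in $F$. Classify the unused vertices by their first neighbour in $B$, with one extra class for those that have none. Some class contains a set $T$ of $q$ vertices. The whole set $T$ has at most $d+1$ neighbours in $B$, because each is either the common first neighbour or one of its later neighbours in $F$. Also, $T$ has at most $qb$ neighbours in $G_0$, because $T\cap B=\varnothing$.

Every vertex of $N_G(A)$ lies in $S\setminus T$. By the choice of $\mathcal P$, it is adjacent either to $T$ or to a piece of $\mathcal P$ that is adjacent to $T$. In this count, a neighbour $x$ of $T$ in $G_0$ contributes itself if $x\in S$, and contributes its neighbours if $x$ is a piece. That is at most $r$ vertices if $x\in B$, and at most $b$ otherwise. Hence
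$$
|N_G(A)|\le(d+1)r+qb^2=(d+2)r.
$$

**Step 4.** *A smaller set satisfies $(\ast)$.*

Let $Y=N_G(A)$ and $J=G[A\cup Y]$. Every piece in $A$ has all its neighbours in $T\cup Y$, and $|T\cup Y|\le(d+3)r\le L$. By Step 1, $J$ is $H$-free, so it has treewidth less than $h$. Lemma 4 with $s=r/2$ gives a set $U\subseteq A\cup Y$ with
$$
|U|\le2(d+2)h<q
$$
such that every component of $J-U$ contains at most $r/2$ vertices of $Y$.

Put $S'=(S\setminus T)\cup U$, so that $|S'|<|S|$. Let $K$ be a component of $G-S'$. Since $Y\subseteq S'$, either $K$ is disjoint from $A$ or $K$ is contained in $A$.

- If $K$ is disjoint from $A$, then it is one of the old pieces, because $S$ and $S'$ agree outside $A$.
- If $K$ is contained in $A$, then it is $H$-free, being a subgraph of $J$. Each neighbour of $K$ outside $U$ is a vertex of $Y$ in the component of $J-U$ that contains $K$. So $K$ has at most $q+r/2\le r$ neighbours.

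Thus $S'$ satisfies $(\ast)$, contradicting the choice of $S$. ∎

**Proof of Theorem 1.** Suppose that $\nu(G)<k$, and write $\tau=\tau(G)$. We may assume that $\tau\ge1$, and hence that $k\ge2$.

Repeatedly delete a set given by Proposition 5. Each deletion decreases the packing number, and none increases the transversal number. After fewer than $k$ deletions the graph is $H$-free. Therefore
$$
\tau\le Ck\log(2\tau).
$$
Since $\log(2\tau)\le2\sqrt\tau$, this gives $\tau\le4C^2k^2$. Substituting back,
$$
\tau\le Ck\log(8C^2k^2)\le2Ck\log(3Ck)\le2C\log(6C)\cdot k\log k.
$$
So we can take $c=2C\log(6C)=O(h^{20}\log h)$. ∎

This completes the proof for wheels, with $c(t)=O(t^{20}\log t)$.

## 4. All planar graphs, with a polynomial constant

This section is not needed for wheels. It uses two further published results.

- There is a polynomial $g$ such that, for every planar $H$, every graph with no $H$-minor has treewidth less than $g(|V(H)|)$ [4].
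- Let $H$ have $a$ components. If a graph has treewidth less than $h$ and does not have $k$ disjoint subgraphs each with an $H$-minor, then deleting at most $akh$ vertices destroys all its $H$-minors [14, (8.8)].

**Corollary 6.** *There is a polynomial $P$ with the following property. For every planar graph $H$ and every integer $k\ge1$, every graph $G$ has either $k$ vertex-disjoint subgraphs each with an $H$-minor, or a set $X$ of at most $P(|V(H)|)\,k\log k$ vertices such that $G-X$ has no $H$-minor.*

*Proof.* We may assume that $k\ge2$, that $|V(H)|\ge2$, and that the first outcome fails. Add edges to $H$ to obtain a connected planar graph $H^+$. By the first result, Theorem 1 applies to $H^+$ with $h$ polynomial in $|V(H)|$.

The graph $G$ does not have $k$ disjoint $H^+$-models. So deleting at most $ck\log k$ vertices leaves an $H^+$-free graph, which has treewidth less than $h$. By the second result, deleting at most $|V(H)|\,kh$ further vertices destroys all $H$-minors. ∎
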